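\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\N{\mathbb N}\def\K{\mathbb K}
\def\U{\mathbf U}\def\sZ{\mathcal Z}\def\cM{\mathcal M}\def\cQ{\mathcal Q}
\def\sA{\mathscr A}\def\sT{\mathscr T}\def\sV{\mathscr V}
\def\sL{\mathsf L}\def\sM{\mathsf M}\def\sN{\mathsf N}\def\sH{\mathsf H}
\def\se{\mathsf e}\def\su{\mathsf u}\def\bj{\mathbf j}\def\bz{\mathbf 0}
\def\om{\omega}\def\Om{\Omega}\def\la{\lambda}\def\ep{\epsilon}\def\ot{\otimes}
\def\res#1{\langle #1\rangle}

\begin{document}
\title{Quantum affine queer supergroups via $v$-differential operators}
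\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Du, Lin and Zhou gave a Beilinson--Lusztig--MacPherson type realisation of the quantum queer supergroup $U_v(\mathfrak q_n)$. We extend it to the quantum affine queer supergroup $\U$ of Chen and Guay, for every $n\ge1$ and over every field in which $v$ is not a root of unity. The generators of $\U$ act by $v$-differential operators on a deformed polynomial superalgebra in infinitely many variables. We locate the regular representation in a completed tensor power of this algebra, and obtain a basis of $\U$ with explicit multiplication formulas for all its RTT generators.

We then construct a form of $\U$ over $\Z[v,v^{-1}]$ with an explicit basis. After specialisation to a field, roots of unity included, it embeds in the product of the affine queer $q$-Schur superalgebras and maps onto each of them. The only exception is $v=1$ in characteristic two, where surjectivity fails.
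\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Beilinson, Lusztig and MacPherson (BLM) \cite{BLM} described quantum $\mathfrak{gl}_n$ by a basis $\{A(\bj)\}$, indexed by matrices and integer vectors, and by formulas for multiplying basis elements by generators. Du and Fu found such a description for quantum affine $\mathfrak{gl}_n$ and for an integral form of it \cite{DF1,DF2}. For Olshanski's quantum queer supergroup $U_v(\mathfrak q_n)$ \cite{Ol}, it is the main theorem of Du, Lin and Zhou \cite[Theorems 10.1 and 10.3]{DLZ}. Following \cite{DZ}, they built the regular representation over $\mathbb Q(v)$ from $v$-differential operators.

A second construction of $U_v(\mathfrak q_n)$, through Hecke--Clifford superalgebras and the queer $q$-Schur superalgebras of \cite{DW}, was given by Du, Gu, Li and Wan \cite{DGLW}. Integral forms and their Schur quotients are studied in \cite{GLL,CLZ,FS}. All of this concerns finite type. The affine counterpart of $U_v(\mathfrak q_n)$ is the quantum twisted loop superalgebra $\U$ of Chen and Guay \cite{CG}, who related its modules to those of the affine Hecke--Clifford superalgebra of Jones and Nazarov \cite{JN}. In the degenerate affine setting, Song and Wang \cite{SW} proved a basis theorem for webs of type $Q$. As far as we know, no BLM type realisation of $\U$ has been given.

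In this paper we give one. For every $n\geq1$, and over every field in which $v$ is not a root of unity, we identify the regular representation of $\U$ with the span of explicit series $A(\bj)$ (Theorem \ref{main}). We also compute the product of any RTT generator with any $A(\bj)$ (Theorem \ref{mulfor}). The realisation of \cite{DLZ} is the level zero part of ours (Remark \ref{finite}). At a root of unity $A(\bj)$ is periodic in $\bj$, so the statement must change. We therefore construct a $\Z[v,v^{-1}]$-form of $\U$ with an explicit basis. Its realisation persists over every commutative ring in which $v-v^{-1}$ and $v+v^{-1}$ generate the unit ideal, for instance whenever $2$ is invertible. Over these rings it maps onto all affine queer $q$-Schur superalgebras, and for fields the condition is also necessary (Theorem \ref{integral}).

The main obstacle is the affine analogue of the queer polynomial superalgebra. In its obvious generators, reordering two variables produces many further variables, which must be reordered in turn. We use other generators, adapted to the powers of the difference of two Clifford operators. They split the algebra into levels, each of which is one of two algebras of finite type, and $\U$ then acts by a product of matrices of fixed size. A counting argument replaces the triangular relations of \cite{DLZ}.

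Several ideas are borrowed. The passage from a polynomial superalgebra to the series $A(\bj)$ is that of \cite{DZ,DLZ}. The description of the affine Hecke--Clifford superalgebra by two families of odd generators is due to Savage \cite{Sa}. Our polynomial superalgebra is a quantum shuffle algebra (cf.\ \cite{Ro}) and a relative of the $q$-wedges of \cite{KMS}. Its two kinds of levels are modelled on the algebras in \cite{DLZ} and \cite{BDK}. The shape of the multiplication formula was suggested by the transfer matrices of $q$-boson models (see \cite{BW}).

Section 2 introduces $\U$ and a spanning set for it. Section 3 treats the affine tensor space. In Section 4 we construct the polynomial superalgebra, its bases and its $v$-differential operators. The action formulas are proved in Section 5 and the realisation in Section 6. The last section deals with Schur superalgebras and the integral form.

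\section{The quantum affine queer supergroup $\U$}
\noindent{\bf Some notation.} Let $\sZ=\Z[v,v^{-1}]$, $\xi=v-v^{-1}$, $[a]=(v^a-v^{-a})/\xi$ and $[a]^!=[1]\cdots[a]$. Throughout, $R$ is a commutative $\sZ$-algebra, and $\K$ is a field over $\sZ$ in which $v$ is not a root of unity. We put $\theta(*)=1$ if the statement $*$ holds and $\theta(*)=0$ otherwise. The parity of $f$ is $\hat f\in\{0,1\}$, and tensor products of operators obey the sign rule.

Fix $n\ge1$. Put $\bar k=1-k$ for $k\in\Z$, and $I=[1-n,n]=\{\bar n<\dots<\bar1<1<\dots<n\}$. Let $W$ be the infinite dihedral group generated by the reflections
\[
s_0:k\mapsto 1-k,\qquad s_1:k\mapsto 2n+1-k .
\]
Set $\hat g=0$ for a translation and $\hat g=1$ for a reflection. Each $k\in\Z$ is uniquely $g\res k$ with $g\in W$ and $\res k\in[1,n]$. We call $\res k$ the \emph{residue} of $k$, and put
\[
\hat k=\hat g,\qquad \varphi(k,l)=(-1)^{\hat l}\delta_{\res k,\res l}.
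\]

Let $\Om=\Om_R$ be the free $R$-supermodule with basis $\om_k$ ($k\in\Z$), where $\om_k$ has parity $\hat k$. Let $V$ and $V_0$ be the spans of the $\om_k$ with $k\in I$ and $k\in[1,n]$ respectively. Define $J_g\om_k=(-1)^{\hat g\hat k}\om_{gk}$, so that $J_gJ_{g'}=(-1)^{\hat g\hat g'}J_{gg'}$, and put
\[
c=J_{s_0},\qquad d=J_{s_1},\qquad t=-dc,\qquad G_g=J_g\ot J_{g^{-1}}.
\]
Then $c^2=d^2=-1$, $t\om_k=\om_{k+2n}$, $ct=t^{-1}c$ and $G_g(\om_k\ot\om_l)=(-1)^{\hat g\hat l}\om_{gk}\ot\om_{g^{-1}l}$. We write $c_i,d_i,\dots$ for these operators in the $i$th tensor factor, and $P$ for the signed flip. Define an infinite matrix $\check S$ by
\begin{equation}\label{S}
\check S(\om_k\ot\om_l)=\Big(v^{\varphi(k,l)}P+\xi\sum_{g\in W,\ gk<l}G_g\Big)(\om_k\ot\om_l).
\end{equation}
Olshanski's matrix $S\in\operatorname{End}(V\ot V)$ is obtained from $P\check S$ by keeping only $g=1,s_0$. Put
\[
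S(z_1,z_2)=S+\frac{\xi P}{z_1^{-1}z_2-1}+\frac{\xi Pc_1c_2}{z_1z_2-1}.
\]
The following is the quantum twisted loop superalgebra of \cite{CG}.

\begin{definition}
The $\K$-superalgebra $\U$ has generators $\ell_{ab}$ ($a,b\in\Z$) of parity $\hat a+\hat b$ and relations
\begin{gather*}
\ell_{ab}=0\ \ (a>b),\qquad \ell_{a+2n,b+2n}=\ell_{ab},\qquad \ell_{aa}\ell_{\bar a\bar a}=1,\\
L_{12}(z_1)L_{13}(z_2)S_{23}(z_1,z_2)=S_{23}(z_1,z_2)L_{13}(z_2)L_{12}(z_1),
\end{gather*}
where $L(z)=\sum_{a,b\in I,\,s\ge0}(-1)^{\hat a(\hat a+\hat b)}\ell_{a,b+2ns}z^{-s}\ot E_{ab}$. Its comultiplication is
$\Delta(\ell_{ab})=\sum_{a\le k\le b}\ell_{ak}\ot\ell_{kb}$. We write $K_i=\ell_{ii}$ for $i\in[1,n]$.
\end{definition}

Expand $S(z_1,z_2)$ in powers of $z_2^{-1}$, and identify $\Om\ot\Om$ with $(V\ot V)[z_1^{\pm1},z_2^{\pm1}]$ by $z_i=t_i$. The result is $P\check S$. So the last relation says that $\check S$ commutes with the matrix
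\[
\cM^{ab}_{kl}=(-1)^{\hat l(\hat a+\hat k)}\ell_{bl}\ell_{ak},
\]
with rows $(a,b)\in\Z^2$ and columns $(k,l)\in\Z^2$. In entries,
\begin{equation}\label{RTT}
\begin{aligned}
&(-1)^{\hat a\hat b}v^{\varphi(b,a)}\cM^{ba}_{kl}-(-1)^{\hat k\hat l}v^{\varphi(k,l)}\cM^{ab}_{lk}\\
&\qquad=\xi\sum_{gk<l}(-1)^{\hat g\hat l}\cM^{ab}_{gk,g^{-1}l}
-\xi\sum_{a<gb}(-1)^{\hat g(1+\hat b)}\cM^{g^{-1}a,gb}_{kl}.
\end{aligned}
\end{equation}

Give $\ell_{ab}$ the \emph{length} $b-a$, and let $\U_{\le N}$ be the span of the monomials of total length at most $N$. Fix a total order on the $\ell_{ab}$ with $a\in I$ and $a<b$. A \emph{PBW monomial} is an ordered product of these in which no odd generator is repeated.

\begin{lemma}\label{span}
The PBW monomials of length at most $N$ generate $\U_{\le N}$ as a left module over $\K[K_1^{\pm1},\dots,K_n^{\pm1}]$.
\end{lemma}
\begin{proof}
For $l=a$ the right side of \eqref{RTT} vanishes. Hence the $K_i$ commute with each other, and with all generators up to powers of $v$.

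Now let $0<l-a\le k-b$. The left side of \eqref{RTT} is a combination of $\ell_{al}\ell_{bk}$ and $\ell_{bk}\ell_{al}$ with coefficients in $\pm v^\Z$. When $(b,k)=(a,l)$ and $\ell_{al}$ is odd, it equals $-[2]\ell_{al}^2$. On the right, a reflection $g$ contributes only terms of smaller total length, since $gk<l$ implies $gl<k$, and $a<gb$ implies $b<ga$. A translation $g$ contributes
\[
\pm\xi\big(\theta(gk<l)-\theta(a<gb)\big)\ell_{gb,l}\,\ell_{a,gk}.
\]
If $gk<l$, then $l-gb>k-b$. If $a<gb$, then $gk-a>k-b$. So a nonzero term of this kind has the same total length as the left side, and a larger sum of squared lengths. The lemma follows by induction on the total length and, for fixed total length, by downward induction on the sum of squared lengths.
\end{proof}

\section{The affine tensor space $\Om^{\ot r}$}
Let $W_-=\{g\in W\mid g1<1\}$ and
\begin{equation}\label{T}
T=\check S-\xi\sum_{g\in W_-}G_g .
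\end{equation}
For fixed $k,l$ we have $\theta(gk<l)=\theta(g1<1)$ for almost all $g$. Thus $T$ is an endomorphism of $\Om\ot\Om$. On $V_0\ot V_0$ it is Jimbo's operator
\[
\om_k\ot\om_l\longmapsto v^{\delta_{kl}}\om_l\ot\om_k+\xi\,\theta(k<l)\,\om_k\ot\om_l ,
\]
which satisfies the quadratic and braid relations \cite{Ji}. Let $T_i$ denote $T$ acting in the factors $i,i+1$.

\begin{lemma}\label{hecke}
We have $Td_1=d_2T$, $Tc_2=c_1T$, $T-T^{-1}=\xi$ and $T_1T_2T_1=T_2T_1T_2$.
\end{lemma}
\begin{proof}
Let $s\in W$ be a reflection, and put $J=J_s$. Then $G_gJ_1=J_2G_{gs}$ and $G_gJ_2=-J_1G_{sg}$, where $J_1=J\ot1$ and $J_2=1\ot J$. Also $\varphi(k,sl)=-\varphi(k,l)$, and on $\om_k\ot\om_l$ we have $(v^{\varphi(k,l)}-v^{-\varphi(k,l)})P=\xi\sum_{gk=l}G_g$. Therefore
\[
\check SJ_1=J_2\check S,\qquad \check SJ_2=J_1\Big(\check S-\xi\sum_{g\in W}G_g\Big).
\]
Combine these with
\begin{align*}
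W_-s_1&=W_-,& W_-s_0&=(W_-\cup\{1\})\setminus\{s_0\},\\
s_0W_-&=W\setminus W_-,& s_1W_-&=W\setminus(W_-\cup\{1,s_1\}).
\end{align*}
We obtain, in the same order,
\begin{equation}\label{four}
\begin{aligned}
Td_1&=d_2T,&\qquad (T-\xi)c_1&=c_2(T-\xi),\\
Tc_2&=c_1T,& (T-\xi)d_2&=d_1(T-\xi).
\end{aligned}
\end{equation}
So $T(T-\xi)-1$ commutes with all $c_i,d_i$. It vanishes on $V_0^{\ot2}$, hence everywhere.

Put $B=T_1T_2T_1-T_2T_1T_2$. The relations proved so far give
\[
BT_1=-T_2^{-1}B,\quad BT_2=-T_1^{-1}B,\quad Bd_1=d_3B,\quad Bc_3=c_1B.
\]
Thus $\ker B$ is stable under $T_1,T_2,d_1,c_3$, and so under all $c_i,d_i$. It contains $V_0^{\ot3}$, so $B=0$.
\end{proof}

The lemma gives $(T_i-\xi d_id_{i+1})t_iT_i=t_{i+1}$. So $T_i,d_i,t_i^{\pm1}$ define an action on $\Om^{\ot r}$ of the affine Hecke--Clifford superalgebra of \cite{JN}.

Define operators $\sL_{ab}$ on $\Om$, and then on its tensor powers, by
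\begin{equation}\label{leib}
\check S(f\ot\om_b)=\sum_a\om_a\ot\sL_{ab}f,\qquad
\sL_{ab}(f\ot f')=\sum_k\sL_{ak}f\ot\sL_{kb}f',
\end{equation}
with $\sL_{ab}1=\delta_{ab}$. Put $\ell_{ab}f=(-1)^{\hat b\hat f}\sL_{ab}f$. Then the second rule becomes the formula for $\Delta(\ell_{ab})$, and on $\Om$ we have
\begin{equation}\label{vector}
\ell_{aa}\om_k=v^{\varphi(k,a)}\om_k,\qquad \ell_{ab}=(-1)^{\hat a\hat b}\xi\sum_{g\in W}E_{gb,ga}\quad(a<b).
\end{equation}
Define also operators $B^\pm_{ab}$ on $\Om^{\ot r}$ by
\[
T_1^{\pm1}\cdots T_r^{\pm1}(f\ot\om_b)=\sum_a(-1)^{\hat b(\hat a+\hat f)}\om_a\ot B^{\pm}_{ab}f .
\]

\begin{proposition}\label{action}
\begin{enumerate}
\item Fix $f\in\Om^{\ot r}$. For all sufficiently large $a$ and all $b$, we have $B^+_{ab}f=(-1)^{\hat a\hat b}\ell_{ab}f$.
\item The operators $\ell_{ab}$ supercommute with all $T_i,c_i,d_i$. Over $\K$ they make $\Om^{\ot r}$ a $\U$-supermodule.
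\end{enumerate}
\end{proposition}
\begin{proof}
(1) Choose $N>|k-1|$ for all $\om_k$ occurring in $f$. For such $k$ and $g\in W_-$, the first index of $G_g(\om_k\ot\om_l)$ is less than $N$. Every first index in $\check S(\om_k\ot\om_l)$ is at most $l$. So the components of $T_1\cdots T_r(f\ot\om_b)$ with first index $a\ge N$ do not change when each $T$ is replaced by $\check S$.

(2) For $c_i,d_i$ use \eqref{vector}. For $T_i$ use (1), the periodicity of $\ell_{ab}$, and the relation $T_1\cdots T_rT_i=T_{i+1}T_1\cdots T_r$.

In particular, on $\Om^{\ot2}$ the band matrix $\sL_{ab}$ commutes with $T$ and with each $G_g$, hence with $\check S$. This says that $\check S_1\check S_2\check S_1=\check S_2\check S_1\check S_2$, each entry being a finite sum. For $f\in\Om$,
\[
\check S_2\check S_1(f\ot\om_k\ot\om_l)=(-1)^{(\hat k+\hat l)\hat f}\sum_{a,b}\om_a\ot\om_b\ot\cM^{ab}_{kl}f .
\]
So \eqref{RTT} holds on $\Om$. The other relations are clear, and $\Delta$ gives the general case.
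\end{proof}

The next lemma determines our choice of variables. Put
\[
h_0=1,\qquad h_{m+1}=(1-t^{(-1)^m})h_m,\qquad \ep_m=\theta(m\text{ is even}),
\]
and let $T'=T+\xi c_1c_2$ and $T^{(m)}=T'-\ep_m\xi c_1c_2$. Thus $T^{(m)}$ is $T$ for even $m$ and $T'$ for odd $m$. For $k,l\in I$,
\begin{equation}\label{Tm}
\begin{aligned}
T^{(m)}(\om_k\ot\om_l)={}&(-1)^{\hat k\hat l}v^{\varphi(k,l)}\om_l\ot\om_k+\xi\,\theta(k<l)\,\om_k\ot\om_l\\
&+(-1)^{\hat l}\xi\big(\theta(\bar k<l)-\ep_m\big)\om_{\bar k}\ot\om_{\bar l}.
\end{aligned}
\end{equation}

\begin{lemma}\label{twist}
For all $m\geq0$ we have $T(h_m\ot h_m)=(h_m\ot h_m)T^{(m)}$.
\end{lemma}
\begin{proof}
From \eqref{four},
\begin{gather*}
Td_1d_2=-d_1d_2T^{-1}-\xi,\qquad Tc_1c_2=-c_1c_2T^{-1}+\xi,\\
T(d_1c_2+c_1d_2)=-(d_1c_2+c_1d_2)T^{-1}.
\end{gather*}
So $y=d-c$ satisfies $Ty_1y_2=-y_1y_2T^{-1}$. Since $h_2=-y^2$, the operator $h_2\ot h_2=-(y_1y_2)^2$ commutes with $T$. Since $h_1=yc$, we have $h_1\ot h_1=-y_1y_2c_1c_2$, and
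\[
T(h_1\ot h_1)=y_1y_2T^{-1}c_1c_2=y_1y_2(\xi-c_1c_2T)=(h_1\ot h_1)T'.
\]
Finally, $h_{m+2}=h_2h_m$.
\end{proof}

\section{The $\U$-supermodule $\sA$}
Let $E$ be a free $R$-module, and let $\mathcal T\in\operatorname{End}(E\ot E)$ satisfy the quadratic and braid relations of Lemma \ref{hecke}. Put
\[
\Gamma(E,\mathcal T)=\bigoplus_{r\ge0}\{f\in E^{\ot r}\mid \mathcal T_if=vf\text{ for all }i\}.
\]
This is an associative algebra under the shuffle product
\[
ff'=v^{-rs}\sum_\pi v^{\operatorname{len}(\pi)}\mathcal T_\pi(f\ot f')\qquad(\deg f=r,\ \deg f'=s),
\]
where $\pi$ runs over the shortest representatives of $\mathfrak S_{r+s}/(\mathfrak S_r\times\mathfrak S_s)$.

\begin{definition}
The \emph{affine queer polynomial superalgebra} is $\sA_R=\bigoplus_r\sA_R^r=\Gamma(\Om_R,T)$. We write $\sA=\sA_\K$. The \emph{variables of level $m$} are
\[
x_{k,m}=h_m\om_k\qquad(k\in I,\ m\in\N).
\]
\end{definition}

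By Proposition \ref{action}, $\sA$ is a $\U$-supermodule and $\sL_{ab}(ff')=\sum_k(\sL_{ak}f)(\sL_{kb}f')$. By Lemma \ref{twist}, the maps $h_m^{\ot r}$ give an algebra homomorphism $\Gamma(V,T^{(m)})\to\sA_R$.

The multiplication $\Om\ot\Om\to\sA^2_R$ is $T+v^{-1}$, so it kills the image of $T-v$. Applying this to \eqref{Tm} gives, for $k,l\in I$ with $\res l<\res k$ and for $i\in[1,n]$,
\begin{gather}
x_{k,m}x_{l,m}=(-1)^{\hat k\hat l}\Big(v^{2\hat k-1}x_{l,m}x_{k,m}-\xi\,\theta(m+\hat k\text{ is odd})\,x_{\bar l,m}x_{\bar k,m}\Big),\label{rel1}\\
x_{\bar i,m}x_{i,m}=v^{2-2\ep_m}x_{i,m}x_{\bar i,m},\qquad [2]\,x_{\bar i,m}^2=\ep_m\xi\,x_{i,m}^2.\label{rel2}
\end{gather}
For $\alpha\in\N$ and $\beta\in\{0,1\}$ define, over $\mathbb Q(v)$,
\begin{equation}\label{divided}
x_{i,m}^{[\alpha|\beta]}=\frac{[2]^{(1-\ep_m)\lfloor\alpha/2\rfloor}}{[\alpha]^!}\,x_{i,m}^\alpha x_{\bar i,m}^\beta .
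\end{equation}
In particular $x_{i,0}^{[\alpha|0]}=\om_i^{\ot\alpha}$. Call $R$ \emph{admissible} if $R=\sZ$ or $\xi R+[2]R=R$. Since $\xi+[2]=2v$, every $R$ containing $\frac12$ is admissible. A field is admissible unless it has characteristic two and $v=1$.

\begin{theorem}\label{basis}
\begin{enumerate}
\item The elements \eqref{divided} lie in $\sA_\sZ$. If $R$ is admissible, the finite products $\prod_{(m,i)}x_{i,m}^{[\alpha_{im}|\beta_{im}]}$, taken in increasing lexicographic order of $(m,i)$, form a basis of $\sA_R$.
\item For any total order on $\Z$, the ordered monomials in the $\om_k$ in which no odd $\om_k$ is repeated form a basis of $\sA$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Step 1: a factorisation.} Suppose that $E=\bigoplus E_\nu$, with $E_\nu$ free, and that
\[
\mathcal T(E_\nu\ot E_{\nu'})\subseteq E_\nu\ot E_{\nu'}+E_{\nu'}\ot E_\nu .
\]
Suppose also that the component $E_\nu\ot E_{\nu'}\to E_{\nu'}\ot E_\nu$ is bijective for $\nu\ne\nu'$, and that each $\Gamma(E_\nu,\mathcal T)$ is free. We claim that multiplication, in any fixed order, is a bijection $\bigotimes_\nu\Gamma(E_\nu,\mathcal T)\to\Gamma(E,\mathcal T)$.

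Let $M^\circ=E_{\nu_1}^{\ot r_1}\ot\cdots\ot E_{\nu_s}^{\ot r_s}$ with distinct $\nu_i$, and let $M$ be the sum of its rearrangements. Then $M^\circ$ is a module over a parabolic Hecke algebra. The induced module $\bigoplus_\pi\mathcal T_\pi\ot M^\circ$, where $\pi$ runs over the shortest coset representatives, maps to $M$. This map is triangular with respect to length and has bijective diagonal blocks, so it is an isomorphism. An element $\sum\mathcal T_\pi\ot f_\pi$ is a $v$-eigenvector of all $\mathcal T_i$ exactly when $f_\pi=v^{\operatorname{len}(\pi)}f_1$ and $f_1$ is a $v$-eigenvector of the parabolic generators. This proves the claim.

\emph{Step 2: one level.} Let $V_i=R\om_i+R\om_{\bar i}$. Index the coordinates of $f\in V_i^{\ot r}$ by words in $0$ (for $\om_i$) and $1$ (for $\om_{\bar i}$). By \eqref{Tm}, $f$ lies in $\Gamma(V_i,T^{(m)})$ exactly when
\begin{align*}
f_{\cdots10\cdots}&=v^2f_{\cdots01\cdots},&\xi f_{\cdots11\cdots}&=[2]f_{\cdots11\cdots}=0&&(m\text{ even}),\\
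f_{\cdots10\cdots}&=f_{\cdots01\cdots},&\xi f_{\cdots00\cdots}&=[2]f_{\cdots11\cdots}&&(m\text{ odd}).
\end{align*}
Let $r=\alpha+\beta$. For admissible $R$, the solutions of parity $\beta$ form a free module of rank one. For even $m$, a generator is supported on the words with $\beta$ ones and has coordinate $1$ at $1^\beta0^\alpha$. For odd $m$, a generator has coordinate $\xi^s[2]^{\lfloor\alpha/2\rfloor-s}$ at each word with $\beta+2s$ ones. Over $\sZ$ this follows from unique factorisation. Otherwise it can be checked locally, where $\xi$ or $[2]$ is a unit.

By \eqref{Tm}, the coordinate of $\om_i^\alpha\om_{\bar i}^\beta$ at $1^\beta0^\alpha$ lies in $v^\Z[\alpha]^!$. (For odd $m$, note that $T'$ never lowers the number of ones.) So \eqref{divided} is the image of the above generator under $h_m^{\ot r}$, up to a power of $v$. In particular it lies in $\sA_\sZ$. Step 1 applies to $V=\bigoplus V_i$, since the interchanging components of $T^{(m)}$ equal $P$. So the ordered products of these generators form a basis of $\Gamma(V,T^{(m)})$.

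\emph{Step 3: a filtration.} Let $\phi:\Z\to\frac12\Z$ be either the identity or the map with value $\frac12+2nb$ on $I+2nb$. In both cases $\phi$ is weakly increasing and commutes with $W$. Filter $\Om^{\ot r}$ by
\[
Q(\om_{k_1}\ot\cdots\ot\om_{k_r})=\sum_i(\phi(k_i)-1)^2 .
\]
Since $g\in W$ is an isometry,
\[
Q(\om_k\ot\om_l)-Q(\om_{gk}\ot\om_{g^{-1}l})=2(g1-1)\big(\phi(l)-\phi(gk)\big).
\]
If $g$ contributes to $T(\om_k\ot\om_l)$, then $\theta(gk<l)\ne\theta(g1<1)$, and this difference is nonnegative. It vanishes only if $g=1$ or $\phi(gk)=\phi(l)$. So $T$ preserves the filtration. Let $\overline T$ be the associated graded operator, and put $E_\nu=\operatorname{span}\{\om_k\mid\phi(k)=\nu\}$.

Then $\overline T$ maps $E_\nu\ot E_{\nu'}$ into $E_\nu\ot E_{\nu'}+E_{\nu'}\ot E_\nu$. For $\nu\neq\nu'$ the first component is the scalar $\xi\theta(\nu<\nu')$. By the quadratic relation, the two interchanging components are then mutually inverse. So Step 1 applies to $\overline T$ once we know that each $\Gamma(E_\nu,\overline T)$ is free. A family in $\sA_R$ whose leading terms form a basis of $\Gamma(\Om,\overline T)$ is a basis of $\sA_R$, by induction on $Q$.

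For the second choice of $\phi$, the blocks in increasing order of $Q$ are $t^{b_m}V$, where $(b_m)=(0,1,-1,2,-2,\dots)$. The polynomial $h_m$ is $\pm t^{b_m}$ plus a combination of earlier powers. Taking leading terms in Lemma \ref{twist} identifies $\Gamma(t^{b_m}V,\overline T)$ with $\Gamma(V,T^{(m)})$. Now Steps 1 and 2 give (1).

For $\phi=\mathrm{id}$, the operator $\overline T$ acts on $\om_k\ot\om_k$ by $v$ or $-v^{-1}$, according as $\hat k=0$ or $1$. No $[a]$ with $a>0$ vanishes in $\K$, so Step 1 gives (2).
\end{proof}

Define the \emph{$v$-differential operators} $\partial_a$ and the multiplication operators $\chi_b$ on $\sA_R$ by
\[
f=\sum_{a\in\Z}\om_a\ot\partial_af\quad(\deg f>0),\qquad\partial_a1=0,\qquad\chi_bf=(-1)^{\hat b\hat f}f\om_b .
\]

\begin{theorem}\label{diff}
For all $a<b$, the generator $\ell_{ab}$ acts on $\sA_R$ as
\[
(-1)^{\hat a\hat b}\,\xi\sum_{g\in W}\chi_{gb}\,\partial_{ga}.
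\]
\end{theorem}
\begin{proof}
Let $f\in\sA_R^r$. We have
\[
T_1\cdots T_r-T_1^{-1}\cdots T_r^{-1}=\xi\sum_{i=1}^rT_1^{-1}\cdots T_{i-1}^{-1}T_{i+1}\cdots T_r .
\]
On $f\ot\om_b$ the right side gives
\[
\xi\sum_iv^{1-i}T_{i+1}\cdots T_r(f\ot\om_b)=\xi\sum_a\om_a\ot(\partial_af)\om_b.
\]
So $B^+_{ab}-B^-_{ab}=\xi\chi_b\partial_a$ on $\sA_R$, for all $a,b$. Next, $T_1\cdots T_r$ intertwines $c_{r+1}$ with $c_1$, and $T_1^{-1}\cdots T_r^{-1}$ intertwines $d_{r+1}$ with $d_1$. In entries,
\[
B^+_{s_0a,s_0b}=-B^+_{ab},\qquad B^-_{s_1a,s_1b}=-B^-_{ab}.
\]
Consequently $\xi(\chi_b\partial_a+\chi_{s_1b}\partial_{s_1a})=B^+_{ab}-B^+_{a-2n,b-2n}$. Summing over the translates of $(a,b)$ gives, for large $N$,
\[
\xi\sum_g\chi_{gb}\partial_{ga}f=B^+_{a+2nN,\,b+2nN}f+B^+_{\bar a+2nN,\,\bar b+2nN}f .
\]
By Proposition \ref{action}(1), the first term is $(-1)^{\hat a\hat b}\ell_{ab}f$. For $a<b$ the second is zero, because $\bar a>\bar b$.
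\end{proof}

\section{Action formulas in the completion of $\sA^{\ot n}$}
Let $\sT_R=\sA_R^{\ot n}=\bigoplus_r\sT_R(r)$, graded by total degree, and let $\widehat\sT_R=\prod_r\sT_R(r)$. We omit the subscript when $R=\K$, as it is in this section and the next.

Let $\Theta$ be the set of finitely supported arrays
\[
A=(a^0_{kim}\,|\,a^1_{kim}),\qquad k,i\in[1,n],\quad m\in\N,\quad a^0_{kim}\in\N,\quad a^1_{kim}\in\{0,1\}.
\]
Thus $A$ is a sequence of the matrices used in \cite{DLZ}, one for each level. Let $|A|$ be the sum of all entries, and let $\hat A$ be the parity of $\sum a^1_{kim}$. Put
\[
X^{[A]}=X_1^{[A]}\ot\cdots\ot X_n^{[A]},\qquad X_i^{[A]}=\prod_{(m,k)}x_{k,m}^{[a^0_{kim}|a^1_{kim}]}.
\]
By Theorem \ref{basis}, these form a basis of $\sT_R$ for every admissible $R$. Let $\Theta'$ consist of the $A$ with all $a^0_{ii0}=0$. For $A\in\Theta'$ and $\la\in\N^n$, let $A+\la$ be obtained by setting $a^0_{ii0}=\la_i$. Define
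\begin{equation}\label{Aj}
A(\bj)=\sum_{\la\in\N^n}v^{\la\cdot\bj}X^{[A+\la]}\in\widehat\sT\qquad(A\in\Theta',\ \bj\in\Z^n),
\end{equation}
and let $\sV$ be their span, with $A(\bj)$ of parity $\hat A$. The characters $\la\mapsto v^{\la\cdot\bj}$ of $\N^n$ are distinct, so the $A(\bj)$ are linearly independent.

In $\widehat\sA=\prod_r\sA^r$ put $\se_i(j)=\sum_{\alpha\ge0}v^{\alpha j}\om_i^{\ot\alpha}$. Then
\begin{equation}\label{absorb}
\se_i(j)\,\om_i=v^{-j}\,\frac{\se_i(j+1)-\se_i(j-1)}{\xi}.
\end{equation}
By \eqref{rel1}, $x_{l,0}\,\om_i=v\,\om_i\,x_{l,0}$ for $\res l<i$. Hence
\begin{equation}\label{Aje}
A(\bj)=\bigotimes_{i=1}^n\se_i(j_i+\sigma_i)X_i^{[A]},\qquad \sigma_i=\sum_{k<i}(a^0_{ki0}+a^1_{ki0}).
\end{equation}
It follows that $\sV$ is the span of all $\bigotimes_i\se_i(j_i)f_i$ with $f_i\in\sA$. Theorem \ref{diff} gives $\sL_{ak}\,\om_i^{\ot\alpha}=\om_i^{\ot(\alpha-1)}(\sL_{ak}\om_i)$ for $a<k$ and $\alpha\geq1$. Therefore
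\begin{equation}\label{head}
\sL_{ab}\big(\se_i(j)f\big)=\se_i\big(j+\varphi(i,a)\big)\,\sL_{ab}f+v^j\sum_{a<k\le b}\se_i(j)\,(\sL_{ak}\om_i)(\sL_{kb}f).
\end{equation}
In particular, \emph{$\sV$ is a $\U$-supermodule}.

We now compute the action on the basis \eqref{Aj}. Let $u$ be an indeterminate, and let
\[
\Sigma=I\sqcup\big([-n,n]\times\{0,1\}\big).
\]
We define three kinds of $\Sigma\times\Sigma$ matrices over $\widehat\sA[[u]]$. The entry in row $\kappa$ and column $\kappa'$ is labelled $\kappa\to\kappa'$, and unlisted entries are zero. Below, $a,l\in I$, $e\in[-n,n]$ and $\tau\in\{0,1\}$.

\smallskip\noindent
(a) The matrix $\sH_i(j)$ has entries
\[
a\to a:\ \ \se_i\big(j+\varphi(i,a)\big),\qquad\quad i\to(i,0)\ \text{ and }\ \bar i\to(\bar i,1):\ \ \xi v^j\se_i(j).
\]
(b) The matrix $\sM(x_{k,m})$ has entries
\[
a\to a:\ \ (-1)^{\hat a\hat k}v^{\varphi(k,a)}x_{k,m},\qquad\quad k\to(k,0)\ \text{ and }\ \bar k\to(\bar k,1):\ \ \xi .
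\]
In addition, with $\theta_1=\theta(k\le e)$ and $\theta_2=\theta(\bar k\le e)$, its block on $(e,0),(e,1)$ is
\begin{equation}\label{block}
\begin{pmatrix}
v^{1-2\theta_1}x_{k,m}&\xi(\ep_m-\theta_2)x_{\bar k,m}\\[2pt]
(-1)^{\hat k}\xi(1-\ep_m-\theta_1)x_{\bar k,m}&(-1)^{\hat k}v^{2\theta_2-1}x_{k,m}
\end{pmatrix}.
\end{equation}
For a word $w$ in the variables, $\sM(w)$ is the product of the matrices of its letters.

\smallskip\noindent
(c) The matrix $\sN_m$ has entries
\begin{align*}
a\to a:&\ \ 1,& (e,\tau)\to(-n,\tau):&\ \ \frac{-u}{1-u}\quad\text{if $m+\tau$ is even},\\
(e,\tau)\to l:&\ \ \frac{u^{\theta(l\le e)}}{1-u}\,h_mc^\tau\om_l,& (e,\tau)\to(n,\tau):&\ \ \frac{1}{1-u}\quad\text{if $m+\tau$ is odd}.
\end{align*}
Here $h_mc^\tau\om_l$ is $x_{l,m}$ for $\tau=0$ and $(-1)^{\hat l}x_{\bar l,m}$ for $\tau=1$.

\begin{theorem}\label{mulfor}
Let $A\in\Theta'$ and $\bj\in\Z^n$. Using \eqref{divided}, write $X_i^{[A]}=\gamma_i\,w_{i0}w_{i1}\cdots$, where $\gamma_i\in\K^\times$ and $w_{im}$ is the ordered word of level $m$. Put
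\[
\mathsf Z_i=\gamma_i\,\sH_i(j_i+\sigma_i)\,\sM(w_{i0})\,\sN_0\,\sM(w_{i1})\,\sN_1\,\sM(w_{i2})\,\sN_2\cdots .
\]
This product converges $u$-adically. For all $a,b\in I$,
\[
\sum_{s\ge0}u^s\,\ell_{a,b+2ns}.A(\bj)=(-1)^{\hat b\hat A}\sum_{a_1,\dots,a_{n-1}\in I}(\mathsf Z_1)_{a,a_1}\ot(\mathsf Z_2)_{a_1,a_2}\ot\cdots\ot(\mathsf Z_n)_{a_{n-1},b}.
\]
For $A\in\Theta$, the same formula with the factors $\sH_i$ omitted gives the action on $X^{[A]}$.
\end{theorem}
\begin{proof}
Put $\sL_{ab}(u)=\sum_{s\geq0}u^s\sL_{a,b+2ns}$ for $a,b\in I$. By \eqref{leib} and periodicity,
\[
\sL_{ab}(u)(f\ot f')=\sum_{k\in I}\sL_{ak}(u)f\ot\sL_{kb}(u)f'.
\]
So by \eqref{Aje} it suffices to treat one tensor factor. For $f\in\sA$ let $\Lambda_m(f)$ be the $\Sigma\times I$ matrix with entries
\[
a\to b:\ \ \sL_{ab}(u)f,\qquad (e,\tau)\to b:\ \ \sum_{s\ge0}u^s\sum_{l\in\Z,\ l>e}(h_mc^\tau\om_l)(\sL_{l,b+2ns}f).
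\]
We claim that
\begin{gather}
\sL_{ab}(u)\big(\se_i(j)f\big)=\big(\sH_i(j)\Lambda_0(f)\big)_{ab},\label{r1}\\
\Lambda_m(x_{k,m}f)=\sM(x_{k,m})\Lambda_m(f),\label{r2}\\
\Lambda_m(f)=\sN_m\Lambda_{m+1}(f).\label{r3}
\end{gather}

Let $a,k\in I$ and $l>a$. Then $\sL_{al}\om_k$ is $\xi\om_l$ if $k=a$, is $\xi c\om_l$ if $k=\bar a$, and is zero otherwise. Also $\sL_{aa}\om_k=(-1)^{\hat a\hat k}v^{\varphi(k,a)}\om_k$, and all these operators commute with $h_m$. With \eqref{head}, this proves \eqref{r1} and the rows of \eqref{r2} indexed by $I$.

Consider the row $(e,\tau)$ of \eqref{r2}. For $k\in I$ we have $gk\le-n$ exactly when $g\in W_-\setminus\{s_0\}$, and $gk\in I$ exactly when $g\in\{1,s_0\}$. So for $l'>e$,
\[
\sum_{l>e}\om_l\ot\sL_{ll'}\om_k=D(\om_k\ot\om_{l'}),\qquad D=T'-\xi\theta_1-\xi\theta_2c_1c_2 .
\]
Let $\mu(\om\ot\om')=(h_m\om)(h_m\om')$. By the product rule for $\sL_{lb}$,
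\begin{equation}\label{pass}
\sum_{l>e}(h_mc^\tau\om_l)\,\sL_{lb}(x_{k,m}f)=\sum_{l'>e}\big(\mu c_1^\tau D(\om_k\ot\om_{l'})\big)\,\sL_{l'b}f\qquad(b\in\Z).
\end{equation}
Lemma \ref{twist} gives $\mu T'=\mu(v+\ep_m\xi c_1c_2)$. Also $c_1T'=T^{-1}c_2=(T'-\xi-\xi c_1c_2)c_2$. Hence
\begin{align*}
\mu D&=\mu\big(v^{1-2\theta_1}+\xi(\ep_m-\theta_2)c_1c_2\big),\\
\mu c_1D&=\mu\big(\xi(1-\ep_m-\theta_1)c_1+v^{2\theta_2-1}c_2\big).
\end{align*}
The operators $c_1c_2$, $c_1$, $c_2$ send $\om_k\ot\om$ to $\om_{\bar k}\ot c\om$, $(-1)^{\hat k}\om_{\bar k}\ot\om$, $(-1)^{\hat k}\om_k\ot c\om$ respectively. Substitution in \eqref{pass} gives the block \eqref{block}. This proves \eqref{r2}.

For \eqref{r3} put $z=t^{(-1)^\tau}$. By periodicity, the entry $(e,\tau)\to b$ of $\Lambda_m(f)$ is
\[
\sum_{l\in I}\Big(\Big(\theta(l>e)+\frac{uz}{1-uz}\Big)h_mc^\tau\om_l\Big)\,\sL_{lb}(u)f .
\]
The inner bracket is $1/(1-uz)$ for $e=-n$ and $uz/(1-uz)$ for $e=n$. In general it equals
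\[
\frac{u^{\theta(l\le e)}}{1-u}-\frac{u}{1-u}\cdot\frac{1-z}{1-uz}
=\frac{u^{\theta(l\le e)}}{1-u}+\frac{1-z^{-1}}{1-u}\cdot\frac{uz}{1-uz}.
\]
Since $h_{m+1}$ is $(1-z)h_m$ for even $m+\tau$ and $(1-z^{-1})h_m$ for odd $m+\tau$, this is \eqref{r3}.

Now iterate \eqref{r1}--\eqref{r3}. For large $m$ the word $w_{im}$ is empty. The $I\times I$ block of $\Lambda_m(1)$ is the identity, and so is that of $\sN_m$, which has no other entries in the rows $I$. The block of $\sN_m\sN_{m+1}$ on $\Sigma\setminus I$ is divisible by $u$. So the product converges, and its columns outside $I$ tend to zero. The theorem follows.
\end{proof}

\begin{remark}\label{normal}
The coefficient of $u^s$ in Theorem \ref{mulfor} is a finite sum, and it is brought to the basis \eqref{Aj} in one pass. In each term the variables are already ordered by level. Within level $m$ they are ordered by residue, except for at most one last variable, which comes from $\sN_m$. Relation \eqref{rel1} moves that variable to its place without changing any level or residue. Then \eqref{rel2} collects the variables of equal level and residue. Finally, \eqref{absorb} removes $x_{i,0}$ from the $i$th tensor factor.
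\end{remark}

\begin{example}
Let $n=1$, and write $x_m=x_{1,m}$ and $\bar x_m=x_{\bar1,m}$. The odd generator $\ell_{12}$ corresponds to $a=1$, $b=\bar1$, $s=1$. The theorem gives
\begin{align*}
\ell_{12}.\se_1(j)&=\xi v^j\,\se_1(j)(\bar x_0-\bar x_1),\\
\ell_{12}.\big(\se_1(j)x_1\big)&=\xi\,\se_1(j+1)(\bar x_1+\bar x_2-\bar x_3)+\xi v^{j}\,\se_1(j)\big(v^{-1}\bar x_0x_1-v\,x_1\bar x_1\big).
\end{align*}
\end{example}

\section{A new realisation of $\U$}
Let $O\in\Theta'$ be the zero array.

\begin{theorem}\label{main}
Let $n\ge1$, and let $\K$ be a field in which $v$ is not a root of unity. The map
\[
\rho:\U\longrightarrow\sV,\qquad \su\longmapsto\su.O(\bz)
\]
is an isomorphism of $\U$-supermodules. Thus $\U$ has the basis
\[
\{A(\bj)^*=\rho^{-1}(A(\bj))\mid A\in\Theta',\ \bj\in\Z^n\},
\]
and Theorem \ref{mulfor}, with Remark \ref{normal}, gives the product of every generator $\ell_{ab}$ with every basis element. Moreover, the products of $K_1^{j_1}\cdots K_n^{j_n}$ with the PBW monomials form a basis of $\U$.
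\end{theorem}
\begin{proof}
Here we use the generators $\om_k$ ($k\in\Z$) of $\sA$. For an $n$-tuple $Y=(w_1,\dots,w_n)$ of words in them, put
\[
Y\{\bj\}=\bigotimes_i\se_i(j_i)w_i,\qquad \|Y\|=\sum_i\ \sum_{\om_k\text{ a letter of }w_i}|k-i| .
\]
The $Y\{\bj\}$ span $\sV$. By \eqref{leib}, \eqref{vector} and \eqref{head}, $\ell_{ab}.Y\{\bj\}$ is a combination of terms $Y'\{\bj'\}$ with $\|Y'\|\le\|Y\|+b-a$.

\emph{Surjectivity.} We show that
\begin{equation}\label{claim}
Y\{\bj\}\in\rho(\U_{\le\|Y\|})\qquad\text{for all }Y,\bj .
\end{equation}
If all $w_i$ are empty, then $Y\{\bj\}=\rho(K_1^{j_1}\cdots K_n^{j_n})$. Otherwise let $w_i=\om_kw$ be the first nonempty word. We use downward induction on $i$, then induction on the number of letters of $w_i$, and then induction on $|k-i|$. The later words and $\bj$ are arbitrary throughout.

Let $Y^-$ be obtained from $Y$ by replacing $w_i$ with $w$. If $k=i$, then \eqref{absorb} reduces the claim to that for $Y^-$. If $k\ne i$, put $(a,b)=(i,k)$ or $(\bar i,\bar k)$, whichever has $a<b$. Then $\|Y\|=\|Y^-\|+b-a$, so by induction $\ell_{ab}.Y^-\{\bj'\}\in\rho(\U_{\le\|Y\|})$ for all $\bj'$.

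Expand this element. As $\res a=i$, only $\sL_{aa}$ acts nontrivially on the first $i-1$ factors, whose words stay empty. In the $i$th factor apply \eqref{head}. Its first term has fewer letters than $w_i$. The summands indexed by $a<k'<b$ have as many letters as $w_i$, and their first letter is at distance $k'-a<|k-i|$ from $i$. All these terms lie in $\rho(\U_{\le\|Y\|})$ by induction. In the remaining summand, $\sL_{ab}\om_i=\pm\xi\om_k$, and everything to its right is acted on by $\sL_{bb}$. So it is a nonzero multiple of $Y\{\bj'+\bj_0\}$, where $\bj_0$ does not depend on $\bj'$. This proves \eqref{claim}.

\emph{Injectivity.} Let $\mathbf P$ be the Laurent polynomial ring over $\K$ in $n$ variables, acting through $K_1,\dots,K_n$. For each $i$ choose a total order on $\Z$ with least element $i$. Call $Y$ \emph{standard} if each $w_i$ is an ordered monomial for that order, as in Theorem \ref{basis}(2), and does not contain $\om_i$. By that theorem and the independence of characters, the $Y\{\bj\}$ with $Y$ standard are linearly independent. Let $\mathbf e_i$ be the $i$th unit vector. Since $K_i.Y\{\bj\}\in v^\Z\,Y\{\bj+\mathbf e_i\}$, the standard $Y\{\bz\}$ are linearly independent over $\mathbf P$.

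The assignment $(i,k)\mapsto(a,b)$ used above is a bijection from the pairs with $i\in[1,n]$, $k\ne i$ onto the pairs with $a\in I$, $a<b$. It satisfies $|k-i|=b-a$ and $\hat k\equiv\hat a+\hat b\pmod 2$. So the number of standard $Y$ with $\|Y\|\le N$ equals the finite number $p_N$ of PBW monomials of length at most $N$. By Lemma \ref{span} we have $\mathbf P$-linear maps
\[
\mathbf P^{p_N}\twoheadrightarrow\U_{\le N}\xrightarrow{\ \rho\ }\sV .
\]
By \eqref{claim}, the image of the composite has rank at least $p_N$. Since $\mathbf P$ is a domain, the composite is injective. Hence so are both maps, for every $N$.
\end{proof}

\begin{remark}\label{finite}
Let $\U^{\rm fin}$ be generated by the $\ell_{ab}$ with $a,b\in I$. These satisfy Olshanski's relations, and by the last assertion of the theorem $\U^{\rm fin}\cong U_v(\mathfrak q_n)$. They preserve $V$, and the proof of \eqref{claim} for words in $V$ uses only them. So $\rho(\U^{\rm fin})$ is spanned by the $A(\bj)$ with $A$ supported in level zero. The elements
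\[
K_i,\qquad E_i=-\xi^{-1}K_{i+1}\ell_{\overline{i+1},\bar i},\qquad F_i=\xi^{-1}\ell_{i,i+1}K_{i+1}^{-1},\qquad K_{\bar1}=\xi^{-1}\ell_{\bar1,1}
\]
have the comultiplication used in \cite{DLZ}. By \eqref{rel1} and \eqref{rel2}, they act on $\prod_ix_{i,0}^{a_i}x_{\bar i,0}^{a_{\bar i}}$ as they do on $X^{\mathbf a}$ in \cite[Theorem 5.4]{DLZ}. So for $\K=\mathbb Q(v)$ we recover the realisation of \cite{DLZ}, with the same basis.
\end{remark}

\section{Affine queer $q$-Schur superalgebras and the integral form}
The \emph{affine queer $q$-Schur superalgebra} $\cQ_R(n,r)$, where $q=v^2$, is the supercentraliser of all $T_i,c_i,d_i$ in $\operatorname{End}_R(\Om_R^{\ot r})$. For $\la\in\N^n$ with $|\la|=r$, put $\om^\la=\om_1^{\ot\la_1}\ot\cdots\ot\om_n^{\ot\la_n}$. Let $\Om^\la_R\subseteq\Om_R^{\ot r}$ consist of the common $v$-eigenvectors of the $T_i$ belonging to the Young subgroup $\mathfrak S_\la$.

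\begin{proposition}\label{schur}
The map $\psi\mapsto(\psi(\om^\la))_\la$ is an isomorphism from the regular representation of $\cQ_R(n,r)$ onto $\bigoplus_{|\la|=r}\Om_R^\la$. For admissible $R$ this sum is $\sT_R(r)$.
\end{proposition}
\begin{proof}
Let $\mathcal C$ be the algebra generated by the $c_i,d_i$. Since $W$ acts freely on $\Z$, we have $\Om^{\ot r}=\mathcal C\ot V_0^{\ot r}$. So every linear map $V_0^{\ot r}\to\Om^{\ot r}$ has a unique extension supercommuting with $\mathcal C$. By \eqref{four}, $T_i\mathcal C\subseteq\mathcal CT_i+\mathcal C$. Hence the extension commutes with the $T_i$ exactly when the original map does.

The Hecke module $V_0^{\ot r}$ is the direct sum of the modules induced from the lines $R\om^\la$. Frobenius reciprocity now gives the first assertion. If $R$ is admissible, each $\sA^s_R$ is free, so $\Om_R^\la=\sA_R^{\la_1}\ot\cdots\ot\sA_R^{\la_n}$.
\end{proof}

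For admissible $R$ we identify $\cQ_R(n,r)$ with $\sT_R(r)$. It then has the basis $\{X^{[A]}\mid |A|=r\}$. Over $\K$, the generators multiply this basis as in the last assertion of Theorem \ref{mulfor}. Also $O(\bz)$ is the identity of $\widehat\sT=\prod_r\cQ_\K(n,r)$, and $\rho$ is the algebra homomorphism given by the actions on all tensor powers.

Now take $\K=\mathbb Q(v)$ and define
\[
\U_\sZ=\{\su\in\U\mid\su.\Om_\sZ^{\ot r}\subseteq\Om_\sZ^{\ot r}\text{ for all }r\},\qquad\U_R=R\ot_\sZ\U_\sZ .
\]
The subalgebra $\U_\sZ$ contains $(K_i-1)/(v-1)$, so its Cartan part is larger than Lusztig's; it is the one used by De Concini and Lyubashenko \cite{DL}. For $s,\alpha\in\N$, $A\in\Theta'$ and $\nu\in\N^n$, put
\[
\eta_s(\alpha)=v^{-\alpha\lfloor s/2\rfloor}\prod_{k=1}^s\frac{v^{\alpha-k+1}-1}{v^k-1},\qquad
A\langle\nu\rangle=\sum_{\la\in\N^n}\eta_{\nu_1}(\la_1)\cdots\eta_{\nu_n}(\la_n)\,X^{[A+\la]} .
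\]
The product in $\eta_s(\alpha)$ is a Gaussian polynomial, so $A\langle\nu\rangle\in\widehat\sT_\sZ$.

\begin{theorem}\label{integral}
Let $n\geq1$.
\begin{enumerate}
\item The elements $\rho^{-1}(A\langle\nu\rangle)$, for $A\in\Theta'$ and $\nu\in\N^n$, form a $\sZ$-basis of $\U_\sZ$ and a $\mathbb Q(v)$-basis of $\U$. Moreover $\Delta(\U_\sZ)\subseteq\U_\sZ\ot\U_\sZ$.
\item For admissible $R$, the homomorphism $\U_R\to\prod_r\cQ_R(n,r)=\widehat\sT_R$ is injective, and its image has the basis $\{A\langle\nu\rangle\}$. For every $r$, the homomorphism $\U_R\to\cQ_R(n,r)$ is surjective.
\item If $R$ is a field which is not admissible, then $\U_R\to\cQ_R(n,2)$ is not surjective.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $\eta_s(\alpha)=0$ for $\alpha<s$, and $\eta_s(s)\in v^\Z$. Hence
\begin{equation}\label{tri}
A\langle\nu\rangle\in v^\Z X^{[A+\nu]}+\prod_{\la>\nu}\sZ X^{[A+\la]},
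\end{equation}
where $\N^n$ is ordered componentwise.

(1) The functions $\eta_0,\dots,\eta_s$ are linearly independent. They lie in the span of the $s+1$ functions $\alpha\mapsto v^{\alpha j}$ with $-\lfloor s/2\rfloor\le j\le\lceil s/2\rceil$, so they form a basis of that span. Thus the $A\langle\nu\rangle$ form a basis of $\sV$.

The vectors $\om^\la$ generate $\Om_\sZ^{\ot r}$ under the $T_i,c_i,d_i$. So by Proposition \ref{schur} and Theorem \ref{main}, $\rho(\U_\sZ)=\sV\cap\widehat\sT_\sZ$. By \eqref{tri} and induction on $\nu$, a combination of the $A\langle\nu\rangle$ lies in $\widehat\sT_\sZ$ only if its coefficients lie in $\sZ$. This proves the basis assertions.

For $\su\in\U_\sZ$, the components $\su.(\om^\la\ot\om^{\la'})$ of $(\rho\ot\rho)\Delta(\su)$ are integral $v$-eigenvectors for $\mathfrak S_\la\times\mathfrak S_{\la'}$. They therefore lie in $\sT_\sZ\ot\sT_\sZ$. The same triangularity gives $\Delta(\su)\in\U_\sZ\ot\U_\sZ$.

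(2) By Theorem \ref{basis}, the $X^{[A]}$ remain a basis over $R$. So by \eqref{tri} the $A\langle\nu\rangle$ remain linearly independent, which gives injectivity. If $|A+\nu|=r$, then the degree $r$ component of $A\langle\nu\rangle$ is a unit multiple of $X^{[A+\nu]}$. These elements span $\cQ_R(n,r)$.

(3) Here $R$ has characteristic two and $v=1$, so $T=P$ is the ordinary flip. By Proposition \ref{schur}, some $\psi\in\cQ_R(n,2)$ sends $\om_1\ot\om_1$ to $\om_{\bar1}\ot\om_{\bar1}$. On the other hand, $\U_R$ sends $\om_1\ot\om_1$ into the $R$-span of the image of $\sA_\sZ^2$. By Theorem \ref{basis}, this is spanned by elements in the image of $1+P$ and by tensors $h_m\om_i\ot h_m\om_i$ with $i\in[1,n]$. In each of them the coefficient of $\om_{\bar1}\ot\om_{\bar1}$ is zero. So $\psi$ is not in the image of $\U_R$.
\end{proof}

\end{document}
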